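\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\tos}{\stackrel{*}{\to}}
\newcommand{\topl}{\stackrel{+}{\to}}
\newcommand{\froms}{\stackrel{*}{\gets}}
\newcommand{\Tos}{\stackrel{*}{\Rightarrow}}
\newcommand{\Froms}{\stackrel{*}{\Leftarrow}}
\newcommand{\dec}{\Rrightarrow}
\newcommand{\deceq}{\stackrel{=}{\Rrightarrow}}
\newcommand{\src}{\mathrm{src}}
\newcommand{\tgt}{\mathrm{tgt}}
\newcommand{\fa}{\mathsf{a}}\newcommand{\fb}{\mathsf{b}}
\newcommand{\fd}{\mathsf{d}}\newcommand{\fe}{\mathsf{e}}
\newcommand{\fj}{\mathsf{j}}\newcommand{\fm}{\mathsf{m}}
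\newcommand{\fo}{\mathsf{o}}\newcommand{\fq}{\mathsf{q}}
\newcommand{\fs}{\mathsf{s}}\newcommand{\fw}{\mathsf{w}}
\newcommand{\fz}{\mathsf{0}}\newcommand{\fF}{\mathsf{F}}
\newcommand{\fG}{\mathsf{G}}\newcommand{\fH}{\mathsf{H}}
\newcommand{\fK}{\mathsf{K}}\newcommand{\fT}{\mathsf{T}}
\newcommand{\ok}{\mathsf{ok}}

\title{Church-Rosser Modulo Associativity and Commutativity\\
without AC-Termination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study confluence of term rewriting systems that consist of a
left-linear terminating part and a reversible part. We first give a
criterion for Church-Rosser modulo which contains both of the
incomparable criteria of Aoto and Toyama. When the reversible part
consists of associativity and commutativity rules, we then give a finite
test which is necessary and sufficient. Unlike Huet's test, it needs
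termination modulo associativity only, and plain termination is enough
if every associative symbol is a commutative constructor. Finally we
show that associativity cannot be removed from the hypothesis: with a
single AC symbol, Church-Rosser modulo is undecidable even for
left-linear systems that terminate modulo commutativity.
\end{abstract}

\section{Introduction}

Confluence of a term rewriting system (TRS) with associativity and
commutativity rules is usually proved in two steps. The system is split
into a terminating part $\cS$ and a reversible part $\cP$, and then
$\cS$ is shown to be Church-Rosser modulo $\cP$ (CRM). For left-linear
$\cS$, Huet \cite{Hue80} characterized CRM by critical pairs, under the
hypothesis that $\cS$ terminates modulo $\cP$. This hypothesis is also
made by Jouannaud and Kirchner \cite{JK86}, and in the recent
characterization by prime critical pairs of Niederhauser, Hirokawa and
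Middeldorp \cite{NHM25}. An example in \cite{NHM25} shows that the
critical pair test for AC is unsound without it.

Aoto and Toyama \cite{AT12}, extending \cite{JKR83}, only require that
$\cS$ terminates relative to a chosen set
$\cP'\subseteq\cP\cup\cP^{-1}$. In return, their criteria are merely
sufficient. Apart from $\cS$- and $\cP'$-steps, a critical pair may be
closed by one $\cP$-step if $\cS$ is linear \cite[Theorem~3.8]{AT12},
or by one parallel step, subject to a variable condition, if $\cS$ is
left-linear \cite[Theorem~3.28]{AT12}. Neither criterion implies the
other.

In this paper we generalize both criteria, and we determine for which
$\cP'$ there is an exact finite test for AC. Two examples illustrate
the problem and the main idea.

\begin{exa}\label{ex:sum}
Let $\cP$ consist of $(C)$: $x+y\to y+x$ and
$(A)$: $(x+y)+z\to x+(y+z)$, and let
\[
\cS_1=\left\{
\begin{array}{l@{\qquad}l@{\qquad}l}
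\fz+y\to y & \fs(x)+y\to\fs(x+y) & \mathsf{sum}(x,y,z)\to(x+y)+z\\
x+\fz\to x & x+\fs(y)\to\fs(x)+y & \mathsf{sum}(x,y,z)\to z+(y+x)
\end{array}\right\}.
\]
The cycle $x+\fs(x)\to_{\cS_1}\fs(x)+x\to_C x+\fs(x)$ rules out the
criteria of \cite{Hue80,JK86,NHM25}, and it forces $(C)\notin\cP'$.
Associativity steps and one parallel step cannot reverse the order of
three variables. Hence the critical pair
$\langle (x+y)+z,\,z+(y+x)\rangle$ rules out the criteria of
\cite{AT12} for this partition. However, $\cS_1$ terminates modulo
associativity, and we will see that this is enough to decide CRM.
\end{exa}

\begin{exa}
Suppose that $t=\mathsf{f}(x_1+\cdots+x_n)$, with some bracketing and
with $n$ large, is a minimal term whose rearrangements do not all reach
its normal form. If $x_1+x_2$ is a subterm of $t$, we can replace it by
a variable and use minimality. This shows that all rearrangements
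containing $x_1+x_2$ do reach the normal form of $t$. So that normal
form is invariant, modulo AC, under the permutations of variables that
preserve $\{x_1,x_2\}$. A second small subterm gives invariance under
all permutations. But every rearrangement contains some $x_i+x_j$, and
we have a contradiction.
\end{exa}

Our results are the following.
\begin{enumerate}[(1)]
\item For arbitrary reversible $\cP$, a criterion which strictly
extends Theorems 3.8 and 3.28 of \cite{AT12} (Theorem~\ref{thm:multi}).
\item For associativity and commutativity rules, a finite test which is
equivalent to CRM and needs no termination modulo commutativity
(Theorem~\ref{thm:exact}).
\item Undecidability of CRM for left-linear terminating systems, as soon
as one symbol is associative (Theorem~\ref{thm:undec}).
\end{enumerate}
For one AC symbol this gives a complete answer. Let $\cP'$ be a subset
of $\{(C),(A),(A^{-1})\}$. Then \emph{CRM is decidable for left-linear
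systems terminating relative to $\cP'$ if and only if $\cP'$ has at
least two elements} (Corollary~\ref{cor:dich}).

Section~2 contains the abstract criteria that we use. Results (1) and
(2) are proved in Section~3, and result (3) in Section~4.

\section{Abstract criteria for Church-Rosser modulo}

We fix notation (subsection 1), prove two abstract criteria
(subsection 2), and indicate their origins (subsection 3).

\subsection{Preliminaries}

Let $\to$ be a well-founded relation and $\sim$ an equivalence relation
on the same set. We write $a\downarrow b$ if
$a\tos\circ\sim\circ\froms b$. The relation $\to$ is \emph{CRM} if
$(\leftrightarrow\cup\sim)^*\subseteq{\downarrow}$, and \emph{locally
confluent modulo $\sim$} if ${\gets\circ\to}\subseteq{\downarrow}$.
If $a\topl b$, then $b$ is a \emph{proper reduct} of $a$.

\begin{defi}[good element]
An element $a$ is \emph{unambiguous} if all its normal forms lie in one
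$\sim$-class, which is then denoted by $\nu(a)$. It is \emph{good} if
moreover every $b\sim a$ has at least one normal form in $\nu(a)$.
\end{defi}

\subsection{Two abstract criteria}

\begin{lem}[criterion by good elements]\label{lem:good}
Suppose that $\to$ is locally confluent modulo $\sim$.
\begin{enumerate}[(1)]
\item If all proper reducts of $a$ are good, then $a$ is unambiguous.
\item $\to$ is CRM if and only if all elements are good.
\item If every reducible $a$ has a proper reduct $a'$ such that
$b\tos\circ\sim a'$ for all $b\sim a$, then $\to$ is CRM.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $a_1\gets a\to a_2$ and $a_1\tos b_1\sim b_2\froms a_2$. As
$b_1$ is good, $\nu(a_1)=\nu(b_1)=\nu(b_2)=\nu(a_2)$.

(2) If all elements are good, then $\nu$ is invariant under $\to$ and
$\sim$, which gives CRM. Conversely, under CRM convertible normal forms
are equivalent.

(3) We show by induction along $\to$ that $a$ is good. It is
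unambiguous by (1). Let $b\sim a$. If $a$ is reducible, then $a'$ is
good, so $b$ has a normal form in $\nu(a')=\nu(a)$. If $a$ is
irreducible and $b$ is not, then the assumption for $b$ gives
$b\topl b'\sim a$. By repeating this we reach a normal form of $b$
equivalent to $a$.
\end{proof}

For the second criterion, let $\bowtie$ be a reflexive and symmetric
relation whose transitive closure is $\sim$, and let
${\leadsto}\subseteq{\bowtie}$. Put
${\Rightarrow}={\to}\cup{\leadsto}$ and ${\dec}={\to}\circ{\Tos}$.
A pair $(a',b')$ is \emph{below} $(a,b)$ if $a\dec a'$ and
$b\deceq b'$.

\begin{lem}[criterion by descending pairs]\label{lem:pairs}
Suppose that $\to\circ\stackrel{*}{\leadsto}$ is well-founded, that
(i) ${\gets\circ\to}\subseteq{\Tos\circ\bowtie\circ\Froms}$, and that
(ii) below every pair $a\bowtie b$ with $a$ reducible there is a pair
$a'\bowtie b'$. Then $\to$ is CRM.
\end{lem}

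\begin{proof}
The relation $\dec$ is a well-founded order. Let $X$ be a multiset of
the form $\{a\}$, or $\{a,b\}$ with $a\bowtie b$. We show by induction
on the multiset extension of $\dec$ that all normal forms of members of
$X$ are equivalent. Note that if $a\in X$ and $a\to c\Tos d$, then
$\nu(c)=\nu(d)$, by the induction hypothesis for the elements and steps
of $c\Tos d$.

Let $X=\{a\}$ and $c_1\gets a\to c_2$. By (i),
$c_1\Tos d_1\bowtie d_2\Froms c_2$, and $\{d_1,d_2\}$ is smaller than
$X$. Hence $\nu(c_1)=\nu(c_2)$. Let $X=\{a,b\}$. Both elements are
unambiguous by the induction hypothesis. If both are irreducible we are
done. Otherwise we may assume that $a$ is reducible, and (ii) gives
$\nu(a)=\nu(a')=\nu(b')=\nu(b)$.

Thus $\nu$ is defined everywhere and is invariant under $\to$ and
$\bowtie$.
\end{proof}

\subsection{Related works}

Lemma~\ref{lem:pairs} is a small variation of
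\cite[Theorem~2.2]{AT12}, in which only one step from $a$ has to be
considered. Criteria of this kind are treated in general by decreasing
diagrams modulo \cite{FvO13}. Lemma~\ref{lem:good} is close to Huet's
non-localized criterion \cite[Lemmas 2.6 and 2.7]{Hue80}. It refers to
entire equivalence classes, so it does not by itself give a finite test.

\section{Confluence criteria}

After some preliminaries (subsection 1), we treat arbitrary reversible
systems (subsection 2) and then associativity and commutativity
(subsection 3). A comparison follows (subsection 4).

\subsection{Preliminaries}

We use the standard notions of \cite{Ter03}. Signatures and TRSs are
finite. The number of occurrences of function symbols in $t$ is $|t|$.
The \emph{pattern} of a redex is the set of positions occupied by the
function symbols of the left-hand side. A term $t$ \emph{encompasses}
$u$ if $t=C[u\sigma]$. We write $t\rhd u$ if moreover $u$ is not a
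renaming of $t$. In that case either $|t|>|u|$, or $|t|=|u|$ and $t$
has more repeated variable occurrences, so $\rhd$ is well-founded.

Throughout, $\cS$ is a non-empty left-linear terminating TRS and $\cP$
is a \emph{reversible} TRS, i.e.\ ${\to_\cP}\subseteq{\froms_\cP}$.
Then $\cQ=\cP\cup\cP^{-1}$ is a TRS, and the two sides of each of its
rules have the same variables. We put ${\to}={\to_\cS}$,
${\sim}={\stackrel{*}{\leftrightarrow}_\cP}$ and
\[
M=\sum_{l\to r\in\cS}|l| .
\]
Redexes and normal forms refer to $\cS$. By reversibility, CRM implies
that $\cS\cup\cP$ is confluent \cite{AT12}.

\subsection{Confluence criterion based on multisteps}

We represent nested steps by proof terms \cite{Ter03}. For each rule
$l\to r\in\cQ$ with variables $x_1,\ldots,x_n$, add an $n$-ary
\emph{rule symbol} $\alpha$ to the signature. A \emph{multistep} is a
term over the extended signature. Its source is given by
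$\src(\alpha(\pi_1,\ldots,\pi_n))=l\{x_i\mapsto\src(\pi_i)\}$, all
other symbols being kept. Its target $\tgt$ is defined in the same way
with $r$. We say that a multistep connects its source and its target.

A set $\cM$ of multisteps is \emph{admissible} if
${\bowtie_\cM}=\{(\src(\pi),\tgt(\pi))\mid\pi\in\cM\}$ is a reflexive
and symmetric rewrite relation containing $\to_\cP$. Examples are the
set $\cM_1$ of multisteps with at most one rule symbol, the set
$\cM_\parallel$ of those without nested rule symbols, and the set
$\cM_\infty$ of all multisteps.

\begin{defi}[critical multistep]
A multistep $\pi$ is \emph{critical} if $\src(\pi)$ is reducible and
$\src(\pi')$ is irreducible whenever $\pi\rhd\pi'$.
\end{defi}

\begin{lem}\label{lem:crit}
A critical multistep $\pi$ is linear, and each of its non-variable
positions contributes to the pattern of each redex of $\src(\pi)$. In
particular $|\pi|\le M$, so there are finitely many critical multisteps
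up to renaming.
\end{lem}

\begin{proof}
Fix a redex of $\src(\pi)$. Adjacent non-variable positions of
$\src(\pi)$ come from equal or adjacent positions of $\pi$. So the
positions of $\pi$ that contribute to the pattern are connected, and
they form a linear multistep $\pi'$ encompassed by $\pi$. By
left-linearity $\src(\pi')$ is reducible. Hence $\pi'$ is a renaming of
$\pi$.
\end{proof}

Given $\cP'\subseteq\cQ$, we use the notation of Lemma~\ref{lem:pairs}
with ${\leadsto}={\to_{\cP'}}$. A multistep $\rho$ is \emph{below}
$\pi$ if $\src(\pi)\dec\src(\rho)$ and $\tgt(\pi)\deceq\tgt(\rho)$.

\begin{thm}[confluence criterion based on multisteps]\label{thm:multi}
Let $\cS$ be terminating relative to $\cP'\subseteq\cQ$, and let $\cM$
be admissible. Suppose that
\begin{enumerate}[(i)]
\item all critical pairs of $\cS$ belong to
${\Tos\circ\bowtie_\cM\circ\Froms}$, and
\item below each critical multistep $\pi$ encompassed by a member of
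$\cM$ there is a multistep $\rho$ such that $C[\pi\sigma]\in\cM$
implies $C[\rho\sigma]\in\cM$, for all $C$ and $\sigma$ over the
extended signature.
\end{enumerate}
Then $\cS$ is CRM, and $\cS\cup\cP$ is confluent.
\end{thm}

\begin{proof}
We apply Lemma~\ref{lem:pairs} to $\bowtie_\cM$. Its first condition
follows from (i) and the critical pair lemma. Let $\mu\in\cM$ have a
reducible source. Since $\rhd$ is well-founded, $\mu=C[\pi\sigma]$ for
a critical $\pi$. Take $\rho$ from (ii), so that $C[\rho\sigma]\in\cM$.
Now $\src(\mu)$ is obtained by putting an instance of $\src(\pi)$ into
each hole of $\src(C)$. There is at least one hole, because $\cQ$
erases no variables. The same holds for targets. By rewriting in all
holes we see that $C[\rho\sigma]$ is below $\mu$.
\end{proof}

Say that $\rho$ \emph{closes} a peak $t\sim s\to u$ if
$u\Tos\src(\rho)$ and $t\deceq\tgt(\rho)$.

\begin{cor}[Theorems 3.8 and 3.28 of \cite{AT12}]\label{cor:AT}
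Let $\cS$ be terminating relative to $\cP'\subseteq\cQ$. Then
$\cS\cup\cP$ is confluent in each of the following cases.
\begin{enumerate}[(1)]
\item $\cS$ is linear, (i) holds for $\cM_1$, and every critical peak
between $\cS$ and $\cQ$ is closed by some $\rho\in\cM_1$.
\item (i) holds for $\cM_\parallel$, and every critical peak of $\cS$
on $\cQ$ and every inner parallel critical peak of $\cQ$ on $\cS$ is
closed by some $\rho\in\cM_\parallel$. For peaks of the latter kind,
the variables under rule symbols of $\rho$ must occur in the contracted
$\cQ$-redexes of the peak.
\end{enumerate}
\end{cor}

\begin{proof}
We check (ii). If $\pi$ has no rule symbol, it is a left-hand side of
$\cS$ and we take the right-hand side for $\rho$; in case (1) this uses
right-linearity. Otherwise, by Lemma~\ref{lem:crit}, $\pi$ and a step
from its source form an instance of one of the listed peaks, or a root
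overlap of a rule with itself. Take for $\rho$ the corresponding
instance of the closing multistep, or $\tgt(\pi)$, respectively.

Let $C[\pi\sigma]\in\cM$, with $\sigma$ restricted to the variables of
$\pi$. In case (1), $C$ and $\sigma$ contain no rule symbols. In case
(2), no rule symbol lies above the hole of $C$, and $x\sigma$ has none
if $x$ occurs under a rule symbol of $\pi$. This covers every variable
under a rule symbol of $\rho$: trivially if the root of $\pi$ is a rule
symbol, and by the variable condition otherwise. So
$C[\rho\sigma]\in\cM$ in both cases.
\end{proof}

For $\cM_\infty$ the implication in (ii) is automatic. Thus neither
right-linearity nor a variable condition remains.

\begin{cor}\label{cor:complete}
Let $\cS$ be terminating relative to $\cP'$. Suppose that $\cP'=\cQ$,
or that any two equivalent terms are connected by a multistep. Then
$\cS$ is CRM if and only if (i) and (ii) hold for $\cM_\infty$.
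\end{cor}

\begin{proof}
Assume CRM. Then (i) is clear. For critical $\pi$ we have
$\src(\pi)\topl u\sim v\froms\tgt(\pi)$. Take $\rho=v$ in the first
case, and a multistep from $u$ to $v$ in the second.
\end{proof}

The second case applies to commutativity, but not to associativity.

\subsection{Exact criterion for associativity and commutativity}

From now on $\cP$ is an \emph{AC-theory}: it consists of the rule $(C)$
for some binary symbols and the rules $(A)$, $(A^{-1})$ for some binary
symbols. An \emph{AC symbol} is one that has all three. It is an
\emph{AC constructor} if it is not the root of a left-hand side of
$\cS$. Let $\cP_A$ consist of the associativity rules of all
associative symbols other than AC constructors. We write $\approx$ for
the congruence generated by $\cP_A$, and $\sim_0$ for the one generated
by the rules of the commutative symbols, including the AC symbols.

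A \emph{layer} of a term is a maximal connected set of positions
carrying the same AC symbol, which we write as $+$. Its \emph{summands}
are the subterms immediately below it. A \emph{block} is a layer or a
single position carrying another function symbol. Terms equivalent
under $\sim_0$ have corresponding blocks. They differ only in the order
of arguments of commutative symbols, and in the order and bracketing of
summands. If $s\sim t$, then rebracketing the non-commutative
associative symbols of $s$ as in $t$ gives $s\approx\circ\sim_0t$.

A \emph{cherry} of a layer is a subterm $x+y$ at a position of the
layer, where $x,y$ are variables. A \emph{root variable} of a term is a
variable that is an argument of its root.

\begin{defi}[common factor, skeleton]
A pair $(u,v)$ is a \emph{common factor} of $(s,t)$ if $s=C[u\sigma]$
and $t=D[v\tau]$, where $u\sim v$, $C\sim D$, and $x\sigma\sim x\tau$
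for all $x$. A linear term is a \emph{skeleton} for one of its redexes
if all its blocks meet the pattern of that redex.
\end{defi}

\begin{lem}\label{lem:factor}
Let $(u,v)$ be a common factor of $(s,t)$, with $u$ good. If $u$ is
reducible, then $s\topl\circ\sim\circ\froms t$. If $u$ is irreducible
and $v$ is reducible, then $t\topl\circ\sim t$.
\end{lem}

\begin{proof}
The terms $u,v$ have normal forms $u'\sim v'$, and
$s\tos C[u'\sigma]\sim D[v'\tau]\froms t$.
\end{proof}

\begin{lem}\label{lem:skel}
\leavevmode
\begin{enumerate}[(1)]
\item If $s\sim_0t$, then for each redex of $s$ there is a common
factor $(u,v)$ of $(s,t)$ such that $u$ is a skeleton for that redex.
\item A skeleton has at most $M$ blocks. The root of a non-variable
summand of a layer lies in the pattern, and so does its parent. A
position outside the pattern either lies above the redex in the root
layer, or is the root of a sum of variables disjoint from the pattern.
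\item Suppose that a layer of a skeleton has more than $M$ positions.
Then it has a cherry outside the pattern, or else it is the root layer,
the root is outside the pattern, and there is a root variable.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), cut out of $s$ the blocks that meet the pattern, and out of
$t$ the corresponding blocks. Claim (2) holds because the pattern is
connected, has at most $M$ positions and meets every block. In (3) the
layer has a position outside the pattern. If one of these positions is
the root of a sum of variables, we find a cherry in it. Otherwise they
all lie above the redex, and the argument of the root that does not
contain the redex is a variable.
\end{proof}

The next lemma is a pumping argument of the kind familiar from tree
automata for normal forms.

\begin{lem}\label{lem:pump}
Let $s$ be a skeleton which is $\sim_0$-equivalent to an irreducible
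term. Then $s$ encompasses a skeleton $s'$ with the same property and
with $|s'|\le10M^3$.
\end{lem}

\begin{proof}
Let $s\sim_0u$ with $u$ irreducible, and suppose $|s|>10M^3$. Some
layer has more than $10M^2$ positions. We will delete $d\ge1$ variable
summands from this layer of $u$, so that the term stays irreducible and
the layer keeps at least $M$ positions. This suffices. Indeed, by
Lemma~\ref{lem:skel}(3) we can, $d$ times, replace a cherry in that
layer of $s$ by a variable or remove the root together with a root
variable. The result is a smaller skeleton encompassed by $s$. Up to
renaming it is $\sim_0$-equivalent to the shortened $u$, and we
conclude by induction.

If the layer has a cherry in $u$, we replace it by a variable.
Otherwise, let $k\le M$ be the number of its non-variable summands.
Exactly $k-1$ of its positions have no variable argument. The others
have exactly one, and they form at most $2k-1$ paths. As
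$M+2M(2M+1)<10M^2$, one of these paths has at least $2M+2$ positions.

Let $u_1,\ldots,u_{M+2}$ be the subterms at the topmost $M+2$ positions
of this path. Let $\Pi_i$ be the set of non-variable subterms of
left-hand sides that match $u_i$. Each member of $\Pi_i$ occupies an
initial segment of the path in $u_i$. So $\Pi_i$ is empty, or consists
of those non-variable subterms of left-hand sides that generalize its
largest member. This leaves at most $M+1$ possibilities, and hence
$\Pi_i=\Pi_{i'}$ for some $i<i'$. Replace $u_i$ by $u_{i'}$. By
left-linearity, the same subterms of left-hand sides match at each
position above it as before. So the new term is irreducible, and at
least $M+1$ positions of the path remain.
\end{proof}

We can now prove the exact criterion.

\begin{thm}[exact criterion]\label{thm:exact}
Let $\cP$ be an AC-theory and $\cS$ a left-linear TRS that terminates
modulo $\cP_A$. Then $\cS$ is CRM if and only if every linear term $t$
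with $|t|\le10M^3$ is good. In particular, CRM is decidable for such
systems.
\end{thm}

\begin{proof}
The condition is necessary. It is decidable, because $\cS$ terminates
and $\sim$-classes are finite. Assume that it holds. The top of a
critical peak of $\cS$ is linear with at most $2M$ function symbols.
Hence $\to$ is locally confluent modulo $\sim$, and by
Lemma~\ref{lem:good}(2) it remains to show that all terms are good.

Let $\succ$ be the transitive closure of
${\approx}\circ({\to}\cup{\rhd})\circ{\approx}$. It is well-founded.
Indeed, $\approx$ preserves the measure that $\rhd$ decreases, so an
infinite chain has infinitely many $\to$-steps. Restoring the removed
contexts and substitutions would contradict termination modulo $\cP_A$.
Suppose that $t$ is a $\succ$-minimal term that is not good. If
$\hat t\approx t$ and either $\hat t\topl u$ or $\hat t\rhd u$, then
$u$ is good. By Lemma~\ref{lem:good}(1), every $\hat t\approx t$ is
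unambiguous.

\medskip\noindent
\emph{Step 1: all $\hat t\approx t$ have the same class
$\nu=\nu(\hat t)$.}
Let $t\approx t_1\leftrightarrow_{\cP_A}t_2$. If both $t_1,t_2$ are
irreducible, then $\nu(t_1)=\nu(t_2)$. So let $t_1$ have a redex, with
left-hand side $l$. If the associativity step does not overlap it, then
$(l,l)$ is a common factor of $(t_1,t_2)$. Otherwise the union of the
two patterns gives a common factor with at most $M+1$ function symbols.
In both cases its first component is reducible, and good by assumption.
By Lemma~\ref{lem:factor}, $t_2$ reduces to a term equivalent to a
proper, hence good, reduct of $t_1$. Thus $\nu(t_1)=\nu(t_2)$.

\medskip\noindent
\emph{Step 2: choice of a second term.}
Call $s\sim t$ \emph{resolved} if it has a normal form in $\nu$. Some
$t'\sim t$ is unresolved. We choose it minimal with respect to $\topl$.
Then $t'$ has no proper reduct equivalent to $t$. No $\hat t\approx t$
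has one either, since such a reduct would be good and $t'$ would be
resolved. By Step~1 we may replace $t$ by any $\hat t\approx t$, so we
assume $t\sim_0t'$. For every $\hat t\approx t$,
Lemma~\ref{lem:factor} gives the following two facts.
\begin{enumerate}[(a)]
\item If $(\hat t,s)$ has a common factor $(u,v)$ with $\hat t\rhd u$
and $u$ reducible, then $s$ is resolved.
\item If $(\hat t,t')$ has a common factor $(u,v)$ with
$\hat t\rhd u$, then $u$ and $v$ are irreducible.
\end{enumerate}
Suppose also $\hat t\sim_0t$. By (b), the common factor that
Lemma~\ref{lem:skel}(1) provides for a redex of $\hat t$ or of $t'$ is
a renaming of $(\hat t,t')$. So \emph{$\hat t$ and $t'$ are skeletons
for each of their redexes}. At least one of $t,t'$ is reducible, as
$t'$ is unresolved. Hence $t$ is linear, and therefore $|t|>10M^3$.

\medskip\noindent
\emph{Step 3: every term $\sim_0$-equivalent to $t$ is reducible.}
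Otherwise apply Lemma~\ref{lem:pump} to a reducible $s\in\{t,t'\}$. The
resulting $s'$ is good, reducible, and equivalent to an irreducible
term. So $s'\topl\circ\sim s'$, and hence $s\topl\circ\sim s$. This
contradicts Step~2.

\medskip\noindent
\emph{Step 4: symmetry.}
Now $t$ and $t'$ are both skeletons. Fix a layer with more than $10M^2$
positions, and let $X$ be the set of its variable summands. Then
$|X|\ge5$. Permutations of $X$ preserve the $\sim_0$-class of $t$. Let
$\Gamma$ be the group of permutations $\gamma$ of $X$ with
$\nu\gamma=\nu$. It maps resolved terms to resolved terms. Moreover, if
$\hat t\approx t$ and $\hat t\gamma$ is resolved, then
$\gamma\in\Gamma$, since all normal forms of $\hat t\gamma$ lie in
$\nu\gamma$. We distinguish two cases.

\smallskip
\emph{Case 1: the layer does not contain the root.} Fix a redex of $t$.
At least two positions of the layer are outside its pattern. By
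Lemma~\ref{lem:skel}(2), outside the pattern the layer has a cherry
$x_1+x_2$ and a second sum of variables, whose set of variables is
$\{x_3,x_4\}$ or $\{x_1,x_2,x_3\}$. Let $Y$ be the set of variables of
either sum. If $s\sim_0t$ has a subterm that is a sum of exactly the
variables in $Y$, then $s$ is resolved: replace the sum by a fresh
variable in both $t$ and $s$, and apply (a). In particular this holds
for $s=t\gamma$ if $\gamma$ preserves $Y$. So $\Gamma$ contains the
stabilizers of both sets.

The first stabilizer contains all transpositions within $\{x_1,x_2\}$
and within its complement. The second contains a transposition between
these two parts, as $|X|\ge5$. Hence $\Gamma$ is the full symmetric
group. By Lemma~\ref{lem:skel}(3) the layer has a cherry in $t'$. So
some $t'\gamma$ has the cherry $x_1+x_2$ and is resolved. Then $t'$ is
resolved, a contradiction.

\smallskip
\emph{Case 2: the layer contains the root.} Then it contains the root
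of a redex, so its symbol is not an AC constructor. Let
$e_1,\ldots,e_k$ be its summands in $t$, from left to right. Every
bracketing $\hat t$ of this sequence satisfies $\hat t\approx t$ and
$\hat t\sim_0t$. By Steps 2 and 3, it is reducible and is a skeleton
for each of its redexes.

Put $c_i=e_i+(e_{i+1}+(\cdots+e_k))$ and fix a redex of $c_1$. Its
pattern contains the parents of all non-variable summands. So these
summands lie within $M+1$ consecutive places. As $k\ge10M^2+2$, the
first $M+4$ or the last $M+4$ summands are variables. We assume the
former; for the latter, use the mirror image of the argument. The term
$c_4$ is reducible. For if there is a non-variable summand, the chosen
pattern lies within $c_4$. If there is none, the left-hand side is a
right-nested sum of at most $M+1$ variables, which matches $c_4$.

Now take $\hat t=e_1+((e_2+e_3)+c_4)$. By (a), a term $s\sim_0t$ is
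resolved if it has a cherry on $\{e_2,e_3\}$. It is also resolved if it
has the root variable $e_1$, by removing the root of both terms. So
$\Gamma$ contains the stabilizers of $\{e_2,e_3\}$ and of $\{e_1\}$,
and it is again the full symmetric group. By Lemma~\ref{lem:skel}(3),
$t'$ has a cherry in the root layer or a root variable. Hence some
$t'\gamma$ is resolved, and so is $t'$, a contradiction.
\end{proof}

\begin{cor}\label{cor:constr}
Let $\cP$ be an AC-theory. CRM is decidable for left-linear terminating
TRSs for which every associative symbol is an AC constructor.
\end{cor}

\begin{proof}
In this case $\cP_A=\emptyset$.
\end{proof}

\subsection{Examples and comparison}

\begin{exa}
The system $\cS_1$ of Example~\ref{ex:sum} terminates modulo
associativity. To see this, compare lexicographically the number of
$\mathsf{sum}$ symbols, the number of function symbols, the number of
pairs consisting of an $\fs$ and a leaf to the left of its subterm, and
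the corresponding number for the right. So Theorem~\ref{thm:exact}
applies. Its test succeeds. Indeed, the normal forms are the terms
$\fs^k(u)$ where $u$ is $\fz$ or a sum of variables, and all rules
preserve the number of $\fs$ symbols and the multiset of variables.

Next let $\cP=\{(C)\}$. Expanding $\mathsf{sum}$ and erasing $\fs$ and
$\fz$ shows that $u$ is invariant even modulo commutativity, so $\cS_1$
is again CRM. By Corollary~\ref{cor:complete}, Theorem~\ref{thm:multi}
applies with $\cP'=\emptyset$. Corollary~\ref{cor:AT} does not apply,
for the reason given in Example~\ref{ex:sum}. Thus
Theorem~\ref{thm:multi} is a strict extension.
\end{exa}

Critical multisteps are a form of Okui's simultaneous critical pairs
\cite{Oku98}. Multisteps have been combined with decreasing diagrams in
\cite{Fel15,HNOO19}, and the latter paper also describes overlaps by
encompassment. These works give sufficient conditions for confluence of
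systems in which all rules are left-linear; Theorem~\ref{thm:multi}
does not require this of $\cP$. The exact criteria of
\cite{Hue80,NHM25} test fewer terms than Theorem~\ref{thm:exact}, but
they assume termination modulo all of $\cP$.

\section{Undecidability without termination modulo associativity}

Case 2 of the proof of Theorem~\ref{thm:exact} used associativity to
find a minimal term with both a cherry and a root variable. We now show
that this step cannot be avoided. We construct a TRS from a counter
machine (subsection 1), prove that it terminates (subsection 2), and
determine when it is CRM (subsection 3).

\subsection{The construction}

Let $\cP$ be an AC-theory with an associative symbol $+$. All other
symbols below are new. The \emph{summands} of a term are now its
maximal subterms not rooted by $+$. We write $\bar k$ for the
\emph{numeral} $\fs^k(\fz)$, and $\ok$ for $\fo(\fz)$. The letters
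$x,y,z,n$ are variables.

Take a deterministic two-counter machine that starts with empty
counters at a non-halting instruction~$1$. It is undecidable whether
such a machine halts \cite{Min67}. An increment instruction $i$ for the
first counter gives the rule $\fq_i(\fs(n),x,y)\to\fq_{i'}(n,\fs(x),y)$.
A conditional decrement gives
$\fq_i(\fs(n),\fz,y)\to\fq_{i'}(n,\fz,y)$ and
$\fq_i(\fs(n),\fs(x),y)\to\fq_{i''}(n,x,y)$. Here $i',i''$ are the
successor instructions, and the second counter is treated likewise. For
each non-halting $i$ we add $\fq_i(\fz,x,y)\to\fz$. Thus the normal
form of $\fq_1(\bar k,\fz,\fz)$ is $\fz$ unless the machine halts
within $k$ steps, in which case it is rooted by a halting $\fq_i$.

Let $u\oplus v$ stand for $v+u$ if $+$ is commutative, and for $u+v$
otherwise. Put $\beta_0=\fb\oplus(\fb+\fz)$ and
$\beta_1=(\fb+\fb)+\fz$, and let $B$ be their common $\sim$-class. For
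$\beta\in B$ define
\[
r_\beta=\begin{cases}
(\fa(\beta,n)+\fb)+y&\text{if $\beta$ contains $\fb+\fb$,}\\
\fa(\beta,n)\oplus(\fb+y)&\text{otherwise.}
\end{cases}
\]
Let $r'_\beta=r_\beta$ if $+$ is commutative, and
$r'_\beta=y+(\fa(\beta,n)+\fb)$ otherwise. The TRS $\cS$ consists of
the machine rules and the rules of Figure~\ref{fig:rules}, where
\begin{align*}
U&=\{\bot,\ \fF(x_1,x_2,x_3),\ \fa(x_1,\fz)\},\\
V&=\{\bot,\ \fF(x_1,x_2,x_3),\ \fa(x_1,x_2),\ \fd(x_1),\ \fm(x_1),\
\fe\}
\end{align*}
and
\begin{align*}
E_1(x,y)&=\fo(\fK(x,y)),&
E_2(x,y)&=\fG(\fF(\fm(\fw(\fT(y))),x,\fK(\fz,x)),\fz),\\
E_3(x,y)&=\fG(\fa(\beta_0,y)\oplus\fT(x),\fz),&
E_4(x,y)&=\fG(\fa(\beta_1,x)+\fb,y),\\
E_5(x,y)&=\fG(\fF(\fe,\fj(y),\ok),x).
\end{align*}
Both $\fH_6(\ldots)$ and $E_6(\ldots)$ are to be read as $\ok$. The
system is left-linear.

\begin{figure}[t]
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{r@{\quad}l}
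(1)&\fw(x+y)\to\fd(\fw(x)+\fw(y)),\qquad \fw(\fb)\to\fe\\
(2)&f(x)+y\to f(x+y),\qquad x+f(y)\to f(x+y)\qquad(f\in\{\fd,\fm\})\\
(3)&\fe+x\to\fm(x),\qquad x+\fe\to\fm(x)\\
(4)&\fm(\fm(x))\to\fm(x),\qquad\fm(\fe)\to\fe,\qquad
    \fm(\fd(x))\to\fd(\fm(x))\\
(5)&\fa(x,\fz)+y\to\fF(\fm(\fw(y)),\fz,\ok),\qquad
    y+\fa(x,\fz)\to\fF(\fm(\fw(y)),\fz,\ok)\\
(6)&\fF(x,n,z)+y\to\fF(x+\fw(y),\fs(\fj(n)),\ok),\\
   &y+\fF(x,n,z)\to\fF(\fw(y)+x,\fs(\fj(n)),\ok)\\
(7)&\fF(\fd(x),n,z)\to\fF(x,\fs(n),\fK(\fz,\fs(n)))\\
(8)&\fa(\beta,\fs(n))+y\to r_\beta,\qquad
    y+\fa(\beta,\fs(n))\to r'_\beta,\\
   &\fm(\fa(\beta,\fs(n)))\to\fm(\fa(\beta,n)+\fb)\qquad(\beta\in B)\\
(9)&\bot+x\to\bot,\qquad x+\bot\to\bot,\qquad
    \fw(v)\to\bot\qquad(v\in V)\\
(10)&\fd(u)\to\bot,\qquad\fm(u)\to\bot,\qquad
    \fF(u,n,z)\to\bot\qquad(u\in U)\\
(11)&\fj(\fs(x))\to\fs(\fj(x)),\quad\fj(\fz)\to\fz,\quad
    \fj(\fj(x))\to\fj(x),\quad\fo(\fo(x))\to\fo(x)\\
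(12)&\fK(x,\fs(y))\to\fK(\fs(x),y),\qquad
    \fK(x,\fz)\to\fo(\fq_1(x,\fz,\fz))\\
(13)&\fK(x,\fj(y))\to\fH_1(x,\fz,\fj(y))\\
(14)&\fH_i(\fs(x),y,z)\to\fH_i(x,\fs(y),z),\qquad
    \fH_i(x,y,\fs(z))\to\fH_i(x,\fs(y),z),\\
   &\fH_i(\fz,y,z)\to\fH_{i+1}(y,\fz,z),\qquad
    \fH_i(x,y,\fz)\to E_i(x,y)\qquad(1\le i\le5)\\
(15)&\fG(x,\fs(n))\to\fG(x+\fb,n),\qquad
    \fG(\fF(\fe,n,z),\fz)\to\fo(z)\\
(16)&\fT(\fs(n))\to\fb+\fT(n),\qquad\fT(\fz)\to\fb
\end{array}
\]
\caption{The rules that do not depend on the machine}
\label{fig:rules}
\end{figure}

The idea is as follows. A sum with a summand $\fa(x,\fz)$ is absorbed
into a term $\fF(\cdot,n,\cdot)$, where $n$ counts the summands. When a
summand is found by splitting an absorbed sum, rule (7) runs the
machine for $n$ steps. When it is found outside, rule (6) records $\ok$
without running the machine. So two bracketings of a long sum disagree
if the machine halts. The difficulty is to join the critical pair of
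(6) and (7), where $n$ is a variable. This is done by (13) and (14),
which replay the equivalence of the two bracketings in five stages.

\begin{lem}\label{lem:chain}
For $1\le i\le5$ we have $E_i(\fs(x),y)\downarrow E_i(x,\fs(y))$ and
$E_i(\fz,y)\downarrow E_{i+1}(y,\fz)$. Moreover,
$\fK(\fz,\fs^k(\fj(n)))\tos\ok$ for all $k$.
\end{lem}

\begin{proof}
The table gives common reducts. Only one entry needs $\sim$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|l}
i&E_i(\fs(x),y)\text{ and }E_i(x,\fs(y))&
  E_i(\fz,y)\text{ and }E_{i+1}(y,\fz)\\\hline
1&E_1(\fs(x),y)&\fo(\fK(\fz,y))\\
2&E_2(\fs(x),y)&\fG(\fF(\fm(\fw(\fT(y))),\fz,\ok),\fz)\\
3&\fG(\fa(\beta_0,y)\oplus(\fb+\fT(x)),\fz)&
  \fG(\fa(\beta_0,y)\oplus\fb,\fz)\sim E_4(y,\fz)\\
4&\fG((\fa(\beta_1,x)+\fb)+\fb,y)&\fG(\fF(\fe,\fz,\ok),y)\\
5&\fG(\fF(\fe,\fs(\fj(y)),\ok),x)&\ok
\end{array}
\]
For $i=2$ we use
$\fm(\fw(\fT(\fs(y))))\tos\fm(\fd(\fe+\fw(\fT(y))))
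\tos\fd(\fm(\fw(\fT(y))))$ and rule (7). For the last claim,
$\fK(\fz,\fs^k(\fj(n)))\tos\fH_1(\bar k,\fz,\fj(n))$, and
$\fH_i(\bar k,\fz,z)\tos\fH_{i+1}(\bar k,\fz,z)$ for each $i$.
\end{proof}

\subsection{Termination}

\begin{lem}\label{lem:term}
$\cS$ terminates modulo the commutativity rules of $\cP$. If $+$ is
commutative, then $\cS$ together with $(A^{-1})$:
$x+(y+z)\to(x+y)+z$ also terminates.
\end{lem}

\begin{proof}
If $l\to r\in\cS$ and $l'$ equals $l$ modulo the commutativity rules of
$\cP$, then $\cS$ has a rule $l'\to r'$ with $r'$ equal to $r$ modulo
these rules. By left-linearity, commutativity steps can therefore be
postponed. So it suffices to prove termination of $\cS^+$, which is
$\cS\cup\{(A^{-1})\}$ if $+$ is commutative and $\cS$ otherwise.

We use the basic fact behind dependency pairs \cite{AG00}. A
non-terminating TRS has an infinite \emph{chain} $t_0,t_1,\ldots$ of
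non-terminating terms with terminating arguments, where each $t_i$
rewrites below the root to $l\sigma$ for a rule $l\to r$, and
$t_{i+1}=u\sigma$ for a non-variable subterm $u$ of $r$. On terminating
terms, the order generated by rewriting and taking proper subterms is
well-founded. Arguments are compared in this order.

\medskip\noindent
\emph{Claim: every chain uses (13) at the root.} Without such steps,
the roots in a chain never increase in the precedence
\[
\fH_1>\cdots>\fH_5>\fG>\fT>\{+,\fw,\fm\}>\fF>\fK>\{\fq_i\}_i>\fj>
\text{all others}.
\]
So they eventually stay in one class. No chain stays in the last class.
In each class other than that one and $\{+,\fw,\fm\}$, every step
decreases an argument: the first for $\fT,\fF,\fq_i,\fj$, the second
for $\fG,\fK$, and for $\fH_i$ one of the first and third without
increasing the other. This is impossible.

For the class $\{+,\fw,\fm\}$, define a weight by
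\begin{gather*}
[u+v]=[u]+[v],\qquad[\fd(u)]=[\fm(u)]=[\fj(u)]=[u],\\
[\fs(u)]=[\fa(v,u)]=[\fF(u,v,v')]=[u]+1,
\end{gather*}
and give all other terms weight $0$. No rewrite step increases the
weight. Neither does a step of the chain within this class, and such a
step by (5), (6) or (8) decreases it. So eventually only (1)--(4) and
$(A^{-1})$ are used at the root. Then the roots never increase in
$\fw>{+}>\fm$, and they become constant. For $\fw$ and $\fm$ the
argument now decreases at each step. For $+$ the pair (right argument,
left argument) decreases lexicographically. This proves the claim.

\medskip
In particular $\cS^+$ without (13) terminates. We deduce that the terms
$E_i(\bar h,\bar k)$ with $2\le i\le5$ terminate, by showing that (13)
never applies to their reducts.
\begin{itemize}
\item For $i=2,3$, the second argument of $\fG$ remains $\fz$. For
$i=3$, the first has the form $\fa(\beta_0,\bar p)\oplus v$ until (5)
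is applied, where the summands of $v$ are $\fb$ or of the form
$\fT(\bar q)$. From then on, and from the start for $i=2$, there is no
$\fa$, and $\fF$ occurs only directly below $\fG$. So (6) never
applies, and $\fj$ never appears.
\item For $i=4,5$, the first argument of $\fG$ has the form
$(\cdots(v+\fb)+\cdots)+\fb$. Here $v$ is $\fa(\beta_1,\bar p)$, or an
$\fF$-term whose first argument is built from $\fe$, $\fw(\fb)$, $\fm$
and $+$. So $\fw$ is only applied to $\fb$, and $\fd$ never appears.
Hence (7) never applies, and $\fK$ never appears.
\end{itemize}
If $+$ is commutative, then $(A^{-1})$ preserves these forms too. It
does not apply to $\beta_0$ or $\beta_1$, or at the root of
$v+\fa(\beta_0,\bar p)$.

Finally, let $u,v$ be terminating. Then $\fo(\fq_1(u,\fz,\fz))$
terminates, since each machine step decreases the first argument. So
does $E_1(u,\bar k)$, since (13) cannot apply to its $\fK$. Consider an
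infinite reduction from $\fK(u,v)$. It can make only finitely many root
steps that keep the root $\fK$ or $\fH_i$, because these decrease
terminating arguments as above. The second argument of such an $\fH_i$
is a numeral, and so is the first if $i\ge2$. The reduction must thus
reach $\ok$, $\fo(\fq_1(u',\fz,\fz))$, $E_1(u',\bar k)$ or
$E_i(\bar h,\bar k)$, with $u'$ terminating. All these terminate, so
$\fK(u,v)$ terminates. Hence no chain contains a term with root $\fK$,
and by the claim there is no chain.
\end{proof}

\subsection{Church-Rosser modulo}

\begin{lem}\label{lem:lc}
$\cS$ is locally confluent modulo $\sim$.
\end{lem}

\begin{proof}
Call the instances of members of $U$ \emph{absorbing}, and those of
members of $V$ \emph{active}. Each rule with root $+$ is triggered by
an active argument. If $v$ has an active summand, then
$\fw(v)\tos\bot$. Let $u$ be absorbing. Its reducts are absorbing. The
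rule that it triggers in $u+v$ or $v+u$ yields an absorbing term, and
this term reduces to $\bot$ if $v$ has an active summand. Consequently,
a sum with an absorbing summand and another active summand reduces to
$\bot$. We now list all overlaps.
\begin{enumerate}[(a)]
\item \emph{Overlaps inside a left-hand side with root $\fw$.} The
argument of $\fw$ has an active summand before and after the inner
step. Both sides reduce to $\bot$.

\item \emph{Other overlaps involving (10).} If (10) is the outer rule,
its argument stays absorbing. If it is the inner rule, applied to an
absorbing $u$, then the outer rule is (2), (4), (6) or (7). That rule
yields a term in which $u$, or a sum with argument $u$, is again the
first argument of $\fd$, $\fm$ or $\fF$. Both sides reduce to $\bot$.

\item \emph{Root overlaps at a sum of two active terms.} If one of them
is absorbing, both sides reduce to $\bot$ by the remarks above and
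(10). If the two roots are among $\fd,\fm,\fe$, then by (2)--(4) both
sides reduce to the same one of $\fd(\fd(x+y))$, $\fd(\fm(x+y))$,
$\fm(x+y)$, $\fd(\fm(x))$, $\fm(x)$, $\fe$. In the remaining cases one
step is by (8), which up to $\sim$ replaces $\fa(\beta,\fs(n))$ by
$\fa(\beta,n)+\fb$. After either step the other operation can still be
carried out, with equivalent results. If the other argument is $\fe$,
this uses the third rule of (8).

\item \emph{Overlaps of (4), or of the third rule of (8), inside (2) or
inside $\fm(\fm(x))$.} The peaks from $\fm(\fm(x))+y$, $\fm(\fe)+y$,
$\fm(\fd(x))+y$ and $\fm(\fa(\beta,\fs(n)))+y$ are joined, up to
$\sim$, at $\fm(x+y)$, $\fm(y)$, $\fd(\fm(x+y))$ and $\fm(r_\beta)$.
Their mirror images are similar. A peak from $\fm(\fm(u))$ is joined at
the contractum of $\fm(u)$.

\item \emph{Overlaps of (7) inside (6).} By Lemma~\ref{lem:chain}, both
reducts of $\fF(\fd(x),n,z)+y$ reduce to
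$\fF(x+\fw(y),\fs(\fs(\fj(n))),\ok)$. The mirror image is similar.

\item \emph{Overlaps of (11) inside (11) or (13).} A peak from
$\fj(\fj(u))$ or $\fo(\fo(u))$ is joined at the contractum of the inner
redex. The peaks from $\fK(x,\fj(\fs(y)))$, $\fK(x,\fj(\fj(y)))$ and
$\fK(x,\fj(\fz))$ are joined at $\fH_1(x,\bar1,\fj(y))$,
$\fH_1(x,\fz,\fj(y))$ and $\fo(\fq_1(x,\fz,\fz))$.

\item \emph{Root overlaps in (14).} The peaks from
$\fH_i(\fs(x),y,\fs(z))$ and $\fH_i(\fz,y,\fs(z))$ are joined at
$\fH_i(x,\fs(\fs(y)),z)$ and $\fH_{i+1}(y,\bar1,z)$. Those from
$\fH_i(\fs(x),y,\fz)$ and $\fH_i(\fz,y,\fz)$ are joined by
Lemma~\ref{lem:chain}.\qedhere
\end{enumerate}
\end{proof}

\begin{lem}\label{lem:halt}
If the machine does not halt, then $\cS$ is CRM. If it halts, then
$\cS\cup\cP$ is not confluent.
\end{lem}

\begin{proof}
Suppose that the machine halts within $k\ge1$ steps. Let $v$ be a sum
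of $k+1$ copies of $\fb$. The equivalent terms $\fa(\fb,\fz)+v$ and
$(\cdots(\fa(\fb,\fz)+\fb)+\cdots)+\fb$ reduce to
$\fF(\fe,\bar k,\fK(\fz,\bar k))$ and $\fF(\fe,\bar k,\ok)$,
respectively. These have distinct normal forms, which contain no symbol
of $\cP$. So $\cS\cup\cP$ is not confluent.

Suppose that the machine does not halt, so that
$\fK(\fz,\bar k)\tos\ok$ for all $k$. We verify the condition of
Lemma~\ref{lem:good}(3) for a term $t$ with a redex. Suppose first that
the left-hand side contains $+$ at most inside some $\beta\in B$. Then
every term equivalent to $t$ has a corresponding redex, and the results
of contracting them are equivalent. Next, if the redex is $\fw(v)$ and
$v$ has summands $v_1,\ldots,v_k$ with $k\ge2$, then every term
equivalent to it reduces to $\fd^{k-1}(\fw(v_1)+\cdots+\fw(v_k))$, up
to $\sim$.

There remain the redexes with root $+$. Take the sum at the top of the
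maximal connected set of $+$-positions containing that root. Let
$v_1,\ldots,v_k$ be its summands, and let $v_i$ be the one that
triggers the rule. Every term equivalent to $t$ has an equivalent sum
in an equivalent context. So it suffices that all equivalent sums
reduce, in at least one step, to the same term up to $\sim$. We apply
the rules triggered by $v_i$, going upwards through the sum. The
results are as follows.
\begin{itemize}
\item For $v_i=\bot$ we get $\bot$.
\item For $v_i=f(u)$ with $f\in\{\fd,\fm\}$, we get
$f(v_1+\cdots+u+\cdots+v_k)$.
\item For $v_i=\fe$ we get $\fm(\sum_{h\ne i}v_h)$.
\item For $v_i=\fa(\beta,\fs(u))$, one step gives the sum with
$\fa(\beta,u)+\fb$ in place of $v_i$.
\item For $v_i=\fF(u,u',u'')$ we get
$\fF(\fw(v_1)+\cdots+u+\cdots+\fw(v_k),\fs^{k-1}(\fj(u')),\ok)$.
Indeed, a sibling with $p$ summands is absorbed by one application of
(6) and $p-1$ applications of (7), together with (1), (2) and (11). The
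third argument reduces to $\ok$ by Lemma~\ref{lem:chain}.
\item For $v_i=\fa(u,\fz)$ we get
$\fF(\fm(\sum_{h\ne i}\fw(v_h)),\overline{k-2},\ok)$ in the same way,
starting with (5) and using also (4). Here the third argument reduces
to $\ok$ because the machine does not halt.
\end{itemize}
Up to $\sim$, none of these results depends on the bracketing or, for
commutative $+$, on the order of the summands. By
Lemmas~\ref{lem:term}, \ref{lem:lc} and \ref{lem:good}(3), $\cS$ is
CRM.
\end{proof}

\begin{thm}[undecidability]\label{thm:undec}
Let $\cP$ be an AC-theory with an associative symbol. For left-linear
TRSs $\cS$ that terminate modulo the commutativity rules of $\cP$, both
CRM and confluence of $\cS\cup\cP$ are undecidable. If $\cP$ has an AC
symbol, one may require in addition that $\cS$ terminates relative to a
prescribed one of its two associativity rules.
\end{thm}

\begin{proof}
Lemmas~\ref{lem:term} and \ref{lem:halt} reduce non-halting to each of
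the two properties, and they cover the rule $(A^{-1})$. For $(A)$,
exchange the arguments of every $+$ in $\cS$.
\end{proof}

\begin{cor}\label{cor:dich}
\leavevmode
\begin{enumerate}[(1)]
\item For a fixed AC-theory, CRM of left-linear terminating TRSs is
decidable if and only if no symbol is associative.
\item Let $\cP=\{(C),(A),(A^{-1})\}$ and $\cP'\subseteq\cP$. CRM of
left-linear TRSs terminating relative to $\cP'$ is decidable if and
only if $\cP'$ has at least two elements.
\end{enumerate}
\end{cor}

\begin{proof}
Both claims follow from Theorems~\ref{thm:exact} and \ref{thm:undec}.
For (2), note that with $(C)$ either associativity rule simulates the
other. So termination relative to any two of the rules implies
termination modulo associativity.
\end{proof}

\section{Conclusion}

We have shown that the two criteria of Aoto and Toyama are instances of
one criterion on multisteps (Theorem~\ref{thm:multi}). For
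associativity and commutativity, their sufficient conditions can be
replaced by an exact finite test once the system terminates modulo
associativity (Theorem~\ref{thm:exact}). For an AC symbol, termination
relative to a single one of its rules admits no such test
(Theorem~\ref{thm:undec}).

The exact test decides CRM, which is stronger than confluence of
$\cS\cup\cP$. We have not optimized the bound $10M^3$, and an
implementation would need a much smaller set of test terms. We also
leave open whether Corollary~\ref{cor:constr} extends to constructors
that are associative but not commutative.

\end{document}
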